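\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\title{Explicit symplectic embeddings into $D^*S^2$ and $D^*\R P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferreira and Ramos that $D^*S^2$ and $D^*\R P^2$ have Gromov width $2\pi$, that $D^*S^2$ is filled by an ellipsoid and by a polydisk, and that $D^*\R P^2$ is filled by a ball. All the embeddings are given by formulas. The polydisk comes from describing a chord of the sphere by its slope and intercept, and the ball and the ellipsoid come from latitude and longitude on a lune. The only non-elementary ingredient is Gromov's nonsqueezing argument in $S^2\times S^2$.
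\end{abstract}

\section{Introduction}
A Riemannian surface $\Sigma$ determines a domain $D^*\Sigma=\{(q,p)\in T^*\Sigma\mid \Vert p\Vert\le 1\}$ in its cotangent bundle, with the canonical symplectic form $\omega_{can}$. In \cite{FR}, Ferreira and Ramos found sharp symplectic embeddings into this domain when $\Sigma$ is the unit sphere $S^2$ or its quotient $\R P^2$. Their obstruction comes from a computation of embedded contact homology (ECH). Their embeddings come from action-angle coordinates for a family of perturbed integrable systems, Eliasson's normal forms, a limiting argument and a theorem of Frenkel and M\"uller \cite{FM}. The purpose of this note is to prove their theorem without these tools.

We write $(X_1,\omega_1)\hookrightarrow(X_2,\omega_2)$ if there is a symplectic embedding of $X_1$ into $X_2$. Subsets of $\C$ and $\C^2$ carry the standard form $\omega_0$. For $a,b>0$, put
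\[
\begin{aligned}
D(a)&=\{z\in\C\mid \pi|z|^2<a\}, & P(a,b)&=D(a)\times D(b),\\
E(a,b)&=\Big\{(z_1,z_2)\in\C^2\ \Big|\ \frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le1\Big\}, & B(a)&=E(a,a).
\end{aligned}
\]
The Gromov width of a symplectic four-manifold is $c_{Gr}(X,\omega)=\sup\{a\mid (B(a),\omega_0)\hookrightarrow(X,\omega)\}$. We use $\Int$ for the interior, so that $\Int D^*\Sigma=\{\Vert p\Vert<1\}$.

\begin{theorem}[Ferreira--Ramos {\cite[Theorem 1.1]{FR}}]\label{thm:main}
We have
\[c_{Gr}(D^*S^2,\omega_{can})=c_{Gr}(D^*\R P^2,\omega_{can})=2\pi,\]
and there are symplectic embeddings
\begin{enumerate}[label=(\roman*)]
\item $(\Int B(2\pi),\omega_0)\hookrightarrow(D^*S^2,\omega_{can})$,
\item $(\Int B(2\pi),\omega_0)\hookrightarrow(D^*\R P^2,\omega_{can})$,
\item $(\Int E(2\pi,4\pi),\omega_0)\hookrightarrow(D^*S^2,\omega_{can})$,
\item $(\Int P(2\pi,2\pi),\omega_0)\hookrightarrow(D^*S^2,\omega_{can})$.
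\end{enumerate}
\end{theorem}

We deduce this from one obstruction and two constructions. The obstruction is the following.

\begin{prop}\label{prop:upper}
If $(B(a),\omega_0)\hookrightarrow(D^*S^2,\omega_{can})$, then $a\le2\pi$.
\end{prop}

To state the constructions, define the open lune of angle $\alpha\in(0,2\pi]$ by
\[\Sigma_\alpha=\{(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)\mid |\theta|<\pi/2,\ |\phi|<\alpha/2\}\subset S^2.\]
Thus $\Sigma_\pi$ is an open hemisphere and $\Sigma_{2\pi}$ is the complement of a closed half of a great circle.

\begin{theorem}\label{thm:symp}
There are symplectomorphisms
\begin{enumerate}[label=(\alph*)]
\item $(\Int D^*(S^2\setminus\{q_0\}),\omega_{can})\cong(P(2\pi,2\pi),\omega_0)$ for every $q_0\in S^2$,
\item $(\Int D^*\Sigma_\alpha,\omega_{can})\cong(\Int E(2\pi,2\alpha),\omega_0)$ for every $\alpha\in(0,2\pi]$.
\end{enumerate}
\end{theorem}

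Part (a) and the case $\alpha=\pi$ of part (b) were obtained in \cite{FR} by integrable systems methods. Here we write each map down directly on the whole open domain, so no approximation is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:symp}(a) gives (iv). Theorem \ref{thm:symp}(b) gives (iii) for $\alpha=2\pi$ and (i) for $\alpha=\pi$. It also gives (ii), because the projection $S^2\to\R P^2$ maps $\Sigma_\pi$ isometrically onto an open subset. In particular, both widths are at least $2\pi$.

For $S^2$, the opposite inequality is Proposition \ref{prop:upper}. If $B(a)$ embeds into $D^*\R P^2$, then comparing volumes gives $a^2/2\le\pi\cdot\operatorname{area}(\R P^2)=2\pi^2$. Hence $a\le2\pi$ in this case too.
\end{proof}

\begin{rmk}
The lune $\Sigma_{2\pi}$ lies in a punctured sphere, so Theorem \ref{thm:symp} yields an embedding $\Int E(2\pi,4\pi)\hookrightarrow P(2\pi,2\pi)$. This is the case of \cite{FM} that is used as an input in \cite{FR}.
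\end{rmk}

\begin{rmk}
The route to Proposition \ref{prop:upper} is known. It uses the identification of $\Int D^*S^2$ with the complement of the diagonal in $S^2\times S^2$, in the explicit form given by Oakley and Usher \cite[\S2]{OU}, which we verify with a moving frame. Schlenk's observation that \cite{OU} can be used to find the width of $D^*S^2$ is recorded in \cite{FR}. Bimmermann \cite{Bim} obtains both widths from compactifications, in the general setting of symmetric $R$-spaces. Some rigidity theorem is unavoidable here, since Proposition \ref{prop:upper} and (iv) imply nonsqueezing for $P(2\pi,2\pi)$.

Our contribution is the proof of Theorem \ref{thm:symp}. Other treatments of the punctured sphere use the Arnold--Liouville theorem \cite{FRV} or almost toric fibrations \cite{AVV}. In part (b), the point is that $\Int D^*\Sigma_\alpha$ is a standard symplectic disk bundle over a rectangle. The last step, from such a bundle to an ellipsoid, is an idea of Opshtein \cite[Lemma 2.1]{Op}, which was applied to the compactification of $D^*\R P^2$ in \cite{SSVZ}. Related constructions of ellipsoids appear in \cite{BH,BM}.
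\end{rmk}

\noindent{\bf Structure of the paper:} Section \ref{sec:prelim} fixes notation and recalls two classical area-preserving maps. In Section \ref{sec:chords}, we describe $\Int D^*S^2$ as a space of chords and prove Proposition \ref{prop:upper}. Section \ref{sec:symp} contains the proof of Theorem \ref{thm:symp}.

\section{Preliminaries}\label{sec:prelim}
We identify $\R^3$ with $\C\times\R$ and write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. We view $T^*S^2$ as the set of $(q,p)\in\R^3\times\R^3$ with $|q|=1$ and $\langle q,p\rangle=0$, so that $\omega_{can}=d\langle p,dq\rangle$. Let $\sigma_w(\xi,\eta)=\det(w,\xi,\eta)$ be the area form of $S^2$, and let $S^2_\pm=\{w\in S^2\mid\pm w_3>0\}$. The next lemma records the equal-area projections of Lambert and Archimedes.

\begin{lemma}\label{lem:charts}
Each of $(S^2_\pm,\sigma)$ is symplectomorphic to $(D(2\pi),\omega_0)$. Moreover, there is a diffeomorphism $A\colon(-1,1)\times(-\pi/2,\pi/2)\to D(2\pi)$ such that
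\begin{equation}\label{eq:A}
A^*\omega_0=ds\wedge d\theta\qquad\text{and}\qquad 1-\tfrac12|A(s,\theta)|^2=\sqrt{1-s^2}\,\cos\theta.
\end{equation}
\end{lemma}
\begin{proof}
The maps
\[
\begin{aligned}
L(z)&=\Big(z\sqrt{1-|z|^2/4},\ 1-|z|^2/2\Big),\\
W(s,\theta)&=\Big(s,\ \sqrt{1-s^2}\,\sin\theta,\ \sqrt{1-s^2}\,\cos\theta\Big)
\end{aligned}
\]
are diffeomorphisms onto $S^2_+$ from the disk and from the rectangle, respectively. We have $\partial_sW\times\partial_\theta W=W$ and, for $z=re^{i\vartheta}$, $\partial_rL\times\partial_\vartheta L=rL$. Hence $W^*\sigma=ds\wedge d\theta$ and $L^*\sigma=\omega_0$. A rotation takes $S^2_+$ to $S^2_-$, which proves the first claim. Now take $A=L^{-1}\circ W$. The second identity in \eqref{eq:A} is the last coordinate of $L\circ A=W$.
\end{proof}

\section{Disk cotangent bundle of the sphere}\label{sec:chords}
\subsection{The space of chords}
Let $\Delta\subset S^2\times S^2$ be the diagonal. For $(u,v)\notin\Delta$, define $\Phi(u,v)=(q,p)\in T^*S^2$ by
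\begin{equation}\label{eq:Phi}
q=\frac{u-v}{|u-v|},\qquad p=q\times b,
\end{equation}
where $b$ is any point of the line through $u$ and $v$. Two such points differ by a multiple of $q$, so $p$ does not depend on the choice.

\begin{prop}[cf. {\cite[\S2]{OU}}]\label{prop:chords}
The map $\Phi$ is a diffeomorphism from $(S^2\times S^2)\setminus\Delta$ onto $\Int D^*S^2$, and
\begin{equation}\label{eq:key}
\sigma\oplus\sigma=2\,d\langle p,dq\rangle.
\end{equation}
\end{prop}
\begin{proof}
Take for $b$ the midpoint $m=(u+v)/2$, which is orthogonal to $q$. Then $|p|=|m|<1$ and $m=p\times q$. So $\Phi$ has the smooth inverse
\[(q,p)\mapsto\Big(p\times q+\sqrt{1-|p|^2}\,q,\ \ p\times q-\sqrt{1-|p|^2}\,q\Big).\]

It suffices to check \eqref{eq:key} on the dense open set where $p\ne0$. There the unit vector $n=p/|p|$ is orthogonal to $q$ and $m$, and hence to $u$ and $v$. Let $w$ be either of the maps $u,v$ and put $e=n\times w$, so that $(e,n,w)$ is a positive orthonormal frame. Expand $de$ and $dn$ in this frame. Since $\langle de,e\rangle=\langle dn,n\rangle=0$, we get
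\[d\langle e,dn\rangle=\langle de,w\rangle\wedge\langle dn,w\rangle=\langle e,dw\rangle\wedge\langle n,dw\rangle=w^*\sigma.\]
Adding these identities for $w=u$ and $w=v$ gives $\sigma\oplus\sigma=2\,d\langle n\times m,dn\rangle$. Finally, $n\times m=n\times(p\times q)=-|p|\,q$, and so
\[\langle n\times m,dn\rangle=-|p|\,\langle q,dn\rangle=|p|\,\langle n,dq\rangle=\langle p,dq\rangle.\qedhere\]
\end{proof}

\subsection{The upper bound}
Let $\Omega=\frac12(\sigma\oplus\sigma)$, which gives area $2\pi$ to each factor of $S^2\times S^2$. We use the following classical theorem of Gromov \cite[\S2.4]{Gr}, see also \cite[Chapter 9]{MS}: \emph{for every $\Omega$-compatible almost complex structure $J$, each point of $S^2\times S^2$ lies on a $J$-holomorphic sphere in the class $[S^2\times\{pt\}]$.} The proof below is his nonsqueezing argument.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
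The image of $\Int B(a)$ is open in $T^*S^2$, so it lies in $\Int D^*S^2$. Composing with $\Phi^{-1}$, we obtain a symplectic embedding $\psi\colon\Int B(a)\to(S^2\times S^2,\Omega)$. For $0<a'<a$, choose a compatible $J$ that equals $\psi_*i$ on $\psi(B(a'))$, and let $C$ be a sphere as above through $\psi(0)$. Then $\psi^{-1}(C)\cap\Int B(a')$ is a complex curve which is closed in $\Int B(a')$ and contains the origin. By the monotonicity formula, such a curve has area at least $a'$. Therefore $a'\le\int_C\Omega=2\pi$, and we let $a'\to a$.
\end{proof}

\section{Explicit symplectomorphisms}\label{sec:symp}
\subsection{The punctured sphere}
We use \eqref{eq:key} again, this time taking for $b$ the point where the chord crosses the equatorial plane.

\begin{proof}[Proof of Theorem \ref{thm:symp}(a)]
By Lemma \ref{lem:charts}, $P(2\pi,2\pi)$ is symplectomorphic to $(S^2_+\times S^2_-,\sigma\oplus\sigma)$. The line through $u=(u',u_3)\in S^2_+$ and $v=(v',v_3)\in S^2_-$ is $\{(c,0)+t(x,1)\mid t\in\R\}$, where
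\[x=\frac{u'-v'}{u_3-v_3},\qquad c=\frac{u_3v'-v_3u'}{u_3-v_3}.\]
The point $(c,0)$ lies strictly between $u$ and $v$, so $|c|<1$. Conversely, for $x\in\C$ and $|c|<1$, the equation $|c+tx|^2+t^2=1$ has one positive and one negative root, and both depend smoothly on $(x,c)$. So $(u,v)\mapsto(x,c)$ is a diffeomorphism from $S^2_+\times S^2_-$ onto $\C\times\{|c|<1\}$.

In these coordinates, \eqref{eq:Phi} reads $q=(x,1)/\sqrt{1+|x|^2}$ and $p=q\times(c,0)$. Hence
\[2\langle p,dq\rangle=\frac{2\det\big((x,1),(c,0),(dx,0)\big)}{1+|x|^2}=\langle y,dx\rangle,\qquad\text{where } y=\frac{2ic}{1+|x|^2}.\]
By \eqref{eq:key}, the map $(u,v)\mapsto(x,y)$ is a symplectomorphism from $(S^2_+\times S^2_-,\sigma\oplus\sigma)$ onto
\[\Big\{(x,y)\in T^*\R^2\ \Big|\ |y|<\frac{2}{1+|x|^2}\Big\}\]
with its canonical form $d\langle y,dx\rangle$. This set is the open disk cotangent bundle of the metric $4|dx|^2/(1+|x|^2)^2$, which is the round metric of $S^2\setminus\{q_0\}$ in stereographic coordinates.
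\end{proof}

\subsection{Lunes}
\begin{proof}[Proof of Theorem \ref{thm:symp}(b)]
The metric of $\Sigma_\alpha$ is $d\theta^2+\cos^2\theta\,d\phi^2$. So $\Int D^*\Sigma_\alpha$ is defined by $p_\theta^2+p_\phi^2/\cos^2\theta<1$, or equivalently by
\[|p_\theta|<1\qquad\text{and}\qquad|p_\phi|<h:=\sqrt{1-p_\theta^2}\,\cos\theta.\]
Put $z=A(p_\theta,\theta)$ and $t=p_\phi/h$. The coordinates $(z,t,\phi)$ identify $\Int D^*\Sigma_\alpha$ with $D(2\pi)\times R$, where $R=(-1,1)\times(-\alpha/2,\alpha/2)$. By \eqref{eq:A},
\[z^*\omega_0=dp_\theta\wedge d\theta\qquad\text{and}\qquad h=1-\tfrac12|z|^2.\]

The map $g(t,\phi)=\sqrt{\alpha/\pi}\,A(t,\pi\phi/\alpha)$ is a diffeomorphism $R\to D(2\alpha)$ with $g^*\omega_0=dt\wedge d\phi$. Let $\lambda_0=\frac12\operatorname{Im}(\bar\zeta\,d\zeta)$ be the standard primitive of $\omega_0$ on $\C$. Since $R$ is a rectangle, there is a smooth function $f\colon R\to\R$ with
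\[g^*\lambda_0=t\,d\phi+df.\]
Define
\begin{equation}\label{eq:lune}
z_1=e^{if(t,\phi)}z,\qquad z_2=\sqrt h\,g(t,\phi).
\end{equation}
The open ellipsoid $\Int E(2\pi,2\alpha)$ is given by $\pi|z_2|^2<2\alpha(1-|z_1|^2/2)$. Therefore \eqref{eq:lune} is a diffeomorphism from $D(2\pi)\times R$ onto it. Indeed, its inverse is found by computing in turn $h=1-|z_1|^2/2$, $(t,\phi)=g^{-1}(z_2/\sqrt h)$ and $z=e^{-if(t,\phi)}z_1$. Moreover,
\[
\begin{aligned}
z_1^*\lambda_0+z_2^*\lambda_0&=\big(z^*\lambda_0+(1-h)\,df\big)+h\,(t\,d\phi+df)\\
&=z^*\lambda_0+p_\phi\,d\phi+df.
\end{aligned}
\]
Taking exterior derivatives, we conclude that \eqref{eq:lune} pulls $\omega_0$ back to $dp_\theta\wedge d\theta+dp_\phi\wedge d\phi=\omega_{can}$.
\end{proof}

\begin{thebibliography}{SSVZ24}

\bibitem[AVV25]{AVV}
S. Achig-Andrango, R. Vianna and A. Vicente.
On singular Lagrangian fibrations and applications to symplectic embeddings I.
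arXiv:2506.01556.

\bibitem[BH11]{BH}
O. Buse and R. Hind.
Symplectic embeddings of ellipsoids in dimension greater than four.
\emph{Geom. Topol.} 15 (2011), 2091--2110.

\bibitem[Bim25]{Bim}
J. Bimmermann.
Maximal Weinstein neighborhoods of symmetric $R$-spaces and their symplectic capacities.
arXiv:2505.02731.

\bibitem[BM25]{BM}
F. Bro\'ci\'c and S. Matijevi\'c.
A note on the wild symplectic ellipsoids.
arXiv:2512.21393.

\bibitem[FM15]{FM}
D. Frenkel and D. M\"uller.
Symplectic embeddings of 4-dimensional ellipsoids into cubes.
\emph{J. Symplectic Geom.} 13 (2015), 765--847.

\bibitem[FR21]{FR}
B. Ferreira and V. G. B. Ramos.
Symplectic embeddings into disk cotangent bundles.
arXiv:2110.02312.

\bibitem[FRV23]{FRV}
B. Ferreira, V. G. B. Ramos and A. Vicente.
Gromov width of the disk cotangent bundle of spheres of revolution.
arXiv:2301.08528.

\bibitem[Gro85]{Gr}
M. Gromov.
Pseudo holomorphic curves in symplectic manifolds.
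\emph{Invent. Math.} 82 (1985), 307--347.

\bibitem[MS12]{MS}
D. McDuff and D. Salamon.
\emph{$J$-holomorphic curves and symplectic topology}, second edition.
American Mathematical Society, 2012.

\bibitem[Ops07]{Op}
E. Opshtein.
Maximal symplectic packings in $\mathbb{P}^2$.
\emph{Compos. Math.} 143 (2007), 1558--1575.

\bibitem[OU16]{OU}
J. Oakley and M. Usher.
On certain Lagrangian submanifolds of $S^2\times S^2$ and $\C P^n$.
\emph{Algebr. Geom. Topol.} 16 (2016), 149--209.

\bibitem[SSVZ24]{SSVZ}
K. Sackel, A. Song, U. Varolgunes and J. J. Zhu.
On certain quantifications of Gromov's nonsqueezing theorem. With an appendix by J. Brendel.
\emph{Geom. Topol.} 28 (2024), 1113--1152.

\end{thebibliography}
\end{document}
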